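\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Exact stability limit of the saturated ferromagnet in diluted magnetic semiconductors: the case of damped RKKY couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies indicate that randomly placed spins with damped RKKY couplings are ferromagnetic only at low carrier density. We determine the stability limit of the saturated ferromagnet in this model, without any decoupling, for classical spins and for every quantum spin $S$. A large sample of $N$ impurities has a saturated ground state with probability $e^{-Np}+o(1)$, where $p$ is the probability of a negative local exchange field, and we calculate $p$ including its prefactor. It follows that the critical number of carriers per impurity decreases as $1.604\,|\ln(1-x)|/(x\ln N)$, where $x$ is the impurity concentration. This leading term depends neither on the spin nor on the damping length. The first correction, which does depend on the damping, is also obtained. We then derive the approach to saturation of the infinite system in a weak field, and compare our results with earlier RPA and Monte Carlo work.
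\end{abstract}

\maketitle

A few percent of magnetic impurities can make a semiconductor ferromagnetic \cite{Ohno}, and the simplest description of this effect is a Heisenberg model with damped RKKY exchange. To decide where this model is ferromagnetic one has to control two things: (i) the frustration caused by the oscillating tail of the couplings and (ii) the fluctuations in the positions of the impurities, including the rare ones.

Two kinds of calculation have been made. The first relies on the Tyablikov decoupling \cite{Hilbert}, in particular on the Self-Consistent Local RPA (SC-LRPA) \cite{epl}. With this method Bouzerar et al.\ \cite{source,Richard} found a narrow region of stability even for large damping. They traced the collapse of the Curie temperature to a small negative tail in the distribution of local fields at $T=0$, and found size effects to be negligible in their samples \cite{Richard}. Unsaturated phases were later argued to widen the region \cite{canted}. The second kind is classical Monte Carlo simulation, from which Priour and Das Sarma \cite{Priour} obtained a similar phase diagram. They also remarked that a spin in a large enough void should produce some non-collinearity at any carrier density. To our knowledge, there has been no analytical determination of the stability limit, and no proof that the local fields decide it. Collective magnons, or bound states of several magnons, could in principle become unstable first.

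The paper has two parts. In the first, we show that the local fields do decide the stability of the saturated state, and we locate the boundary. In the second, we calculate the magnetization of the infinite system. We borrow three ideas: the comparison of exchange operators along paths \cite{paths}, the role of isolated points in random geometric graphs \cite{Penrose}, and the Bahadur--Rao method for rare events \cite{BR}. That the diagonal can control the edge of the spectrum is known for Laplacian matrices with independent entries \cite{Bandeira}. Here the entries are correlated by the geometry, and the problem is a many-body one.

We begin with the model of Ref.~\cite{source}. The host is an fcc lattice with $\rho=4/a^3$ sites per unit volume, in a periodic cube of side $L$. Distances are measured to the nearest image. Each site $y$ is occupied ($n_y=1$) independently with probability $0<x<1$, and $N=x\rho L^3$. Up to a constant and a normalization, the Hamiltonian is
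\begin{equation}
H=\sum_{i<j}J(r_{ij})\,Q_{ij},\qquad Q_{ij}=S^2-{\bf S}_i\cdot{\bf S}_j ,
\end{equation}
where the sum is over impurities, $0\le Q_{ij}\le 2S^2+S$, and
\begin{equation}
J(r)=J_0\,e^{-r/R_0}\,\frac{\sin(2k_Fr)-2k_Fr\cos(2k_Fr)}{(r/a)^4},\qquad k_F^3=3\pi^2\gamma x\rho .
\label{J}
\end{equation}
Here $J_0>0$, the damping length $R_0$ is finite, and $\gamma$ is the number of carriers per impurity. The first node of $J$ is at $r_0=z_1/2k_F$, where $z_1=4.4934\ldots$ solves $\tan z=z$. The parameters $x$, $a$, $R_0$ and $S$ are fixed throughout.

The saturated state has zero energy. With the local fields $h_i=\sum_jJ_{ij}$, there are three natural criteria for its stability:
\begin{itemize}
\item[(i)] it is a ground state, that is, $H\ge0$;
\item[(ii)] the magnon matrix $h_i\delta_{ij}-J_{ij}$ has no negative eigenvalue;
\item[(iii)] no $h_i$ is negative.
\end{itemize}
The matrix in (ii) is the effective Hamiltonian of the SC-LRPA at $T=0$. Restricting $H$ to one spin deviation, or to small tilts for classical spins, shows that (i) implies (ii). Clearly (ii) implies (iii).

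Let $h=\sum_{y\ne0}n_yJ(|y|)$ be the local field on the infinite lattice, and let $p={\rm Prob}(h<0)$. We define
\begin{equation}
\psi(u)=-\ln(1-x+xe^{-u}),\qquad w=-\ln(1-x),\qquad
I=\max_{t>0}\sum_{y\ne0}\psi\big(tJ(|y|)\big).
\end{equation}
The function $\psi$ is increasing and strictly concave, with $\psi(0)=0$ and $\psi(\infty)=w$. From now on $t$ denotes the maximizer, $u_y=tJ(|y|)$, and $\sigma^2=-\sum_yu_y^2\psi''(u_y)$. With $\theta$ the step function, we also need the positive constants
\begin{equation}
\kappa=\frac{z_1^3}{18\pi}\frac{w}{x}\simeq1.604\,\frac wx,\qquad
\alpha=\frac1w\min_{\tau>0}\int_{-\infty}^{\infty}\big[w\,\theta(s)-\psi(\tau se^s)\big]ds .
\label{alpha}
\end{equation}
We shall prove the following statements, for classical spins and for every quantum spin.

(A) {\it As $\gamma\to0$,}
\begin{equation}
p=\frac{e^{-I}}{\sqrt{2\pi}\,\sigma}\,[1+o(1)],\qquad
I=\frac{\kappa}{\gamma}\Big[1-3\alpha\frac{R_0}{r_0}+o\Big(\frac{R_0}{r_0}\Big)\Big].
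\label{A}
\end{equation}

(B) {\it As $L\to\infty$, uniformly for $\gamma$ in any bounded interval $(0,\gamma_{\max}]$, each of the criteria} (i), (ii) {\it and} (iii) {\it is satisfied with probability}
\begin{equation}
e^{-Np}+o(1).
\label{B}
\end{equation}

(C) {\it Add a Zeeman term $-B\sum_iS_i^z$. Let $m$ be any limit point, as $L\to\infty$ at fixed $\gamma$, of the disorder-averaged ground-state magnetization per impurity. If $B=bS/t$ with $b>0$ fixed, then as $\gamma\to0$}
\begin{equation}
S-m=2Sp\,e^{-b}\,[1+o(1)].
\label{C}
\end{equation}
{\it Moreover, for small $\gamma$, $S-m\le{\rm const}\times p/(tB)$ for every $B>0$.}

In the derivations we take $R_0$ as the unit of length and, unless stated otherwise, $r_0$ is large. The letters $c$ and $C$ denote positive constants independent of $\gamma$ and $L$.

We first derive (A). Put $s=r_0-r$ and $A=|J'(r_0)|$. Equation (\ref{J}) can be written
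\begin{equation}
J(r)=A\,se^s\,g(r/r_0).
\label{node}
\end{equation}
The function $g$ is continuous and independent of $\gamma$. It satisfies $g(1)=1$ and $g\ge c$ on $(0,1]$, and it is bounded on $[1/2,\infty)$. The number of lattice sites in a ball of radius $r$ is $\frac{4\pi}{3}\rho r^3+O(r^{3/2})$ \cite{lattice}. A fixed interval of $s$ therefore contains $4\pi\rho r_0^2[1+o(1)]$ sites per unit length. For any fixed $n$ we also have
\begin{equation}
\sum_{|y|>r_0}|y|^n|J(|y|)|\le CAr_0^{n+2},\qquad
\sum_{|y|>2r_0}|y|^n|J(|y|)|\le Ae^{-r_0/2}.
\label{tails}
\end{equation}

For fixed $\tau>0$, consider
\[
\frac{1}{4\pi\rho r_0^2}\sum_{y\neq0}\Big[w\,\theta(r_0-|y|)-\psi\big(\tau J(|y|)/A\big)\Big].
\]
The summand is at most $C\exp(-c\tau se^s)$ for $s>0$, and at most $C\tau|s|e^s$ for $s<0$. The expression thus converges to the integral in Eq.~(\ref{alpha}). Both are strictly convex in $\tau$, and the integral diverges as $\tau\to0$ and as $\tau\to\infty$. Hence the minima and the minimizers converge. In particular $tA$ tends to a positive constant. Since $\frac{4\pi}3\rho wr_0^3=\kappa/\gamma$, this gives the formula for $I$.

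To obtain the prefactor, we change the occupation probabilities from $x$ to $x_y=\psi'(u_y)$, and denote the new averages by $\langle\cdot\rangle_t$. With $X=th$, any event ${\cal F}$ satisfies
\begin{equation}
{\rm Prob}({\cal F})=e^{-I}\langle e^X{\bf 1}_{\cal F}\rangle_t,\qquad\hbox{so that}\qquad
{\rm Prob}(X\le u)\le e^{u-I}.
\label{tilt}
\end{equation}
By the choice of $t$, $\langle X\rangle_t=0$. The variance is $\sigma^2$, which is of order $r_0^2$, and the third absolute central moments of the terms add up to $O(r_0^2)$. Thus $X/\sigma$ is asymptotically normal. In addition, for $|\xi|\le K$ with $K$ fixed,
\[
|\langle e^{i\xi X}\rangle_t|\le\exp\Big[-\sum_yx_y(1-x_y)(1-\cos\xi u_y)\Big]\le e^{-c_Kr_0^2\xi^2}.
\]
The last step keeps only the sites with $0<s<1$, whose values $u_y$ have a continuous limiting distribution.

Fourier inversion now gives $\sqrt{2\pi}\,\sigma\langle f(X)\rangle_t\to\int f$ for every continuous integrable $f$ whose transform has compact support. It also gives a bound that is uniform over translates of $f$. By enclosing intervals between such functions \cite{BR}, we find that a fixed interval has probability $({\rm length}+o(1))/\sqrt{2\pi}\sigma$, and that every unit interval has probability at most $C/\sigma$. Equation (\ref{tilt}) then yields, uniformly for bounded $u$,
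\begin{equation}
{\rm Prob}(th<u)\sim\overline{(u-th)_+}\sim\frac{e^{u-I}}{\sqrt{2\pi}\,\sigma}.
\label{edge}
\end{equation}
The bar is the disorder average and $(v)_+=\max(v,0)$. This proves (A).

The main task is to show that positive local fields are enough to make $H\ge0$. For this we need to bound one exchange operator by others. Write $d_{ij}=\langle Q_{ij}\rangle^{1/2}$ in an arbitrary state, with the convention $Q_{ii}=0$. Then
\begin{equation}
d_{ik}\le d_{ij}+2d_{jk},\qquad\qquad Q_{i_0i_n}\le4n\sum_{l=1}^nQ_{i_{l-1}i_l},
\label{path}
\end{equation}
for any path of distinct impurities $i_0,\dots,i_n$.

To see this for $S=1/2$, note that $d_{ij}=\frac12\|(1-\Pi_{ij})\Psi\|$, where $\Pi_{ij}$ exchanges the two spins. For a product of unitary operators, $\|(1-UV)\Psi\|\le\|(1-U)\Psi\|+\|(1-V)\Psi\|$. The first inequality follows from $\Pi_{ik}=\Pi_{jk}\Pi_{ij}\Pi_{jk}$. Similarly, $\Pi_{i_0i_n}$ is a product in which each exchange of the path occurs at most twice, and the Schwarz inequality gives the second. A spin $S$ is the symmetric state of $2S$ spins $1/2$, and $\langle Q_{ij}\rangle$ is $(2S)^2$ times its value for one constituent at each site. Hence Eq.~(\ref{path}) holds for all $S$. For classical spins it follows from $Q_{ij}=\frac12|{\bf S}_i-{\bf S}_j|^2$.

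Using the first inequality twice and squaring, we get for $0<\delta\le1$
\begin{equation}
Q_{ik}\le(1+\delta)\,Q_{i'j}+\frac{16}{\delta}\,(Q_{ii'}+Q_{jk}).
\label{swap}
\end{equation}
The first coefficient can be taken close to one. This is why the stability limit will not depend on $S$.

We next describe the geometry of the impurities, for $L\ge Cr_0$. A bond is called {\it strong} if its length is at most $\ell=r_0-20\ln r_0$. By Eq.~(\ref{node}), its coupling is at least $Ar_0^{20}$. A cluster connected by strong bonds is an {\it island} if its diameter is less than $\Delta_0=200\ln r_0$. Impurities in all other clusters are {\it attached}. A bond is {\it short} if its length is at most $2r_0$, and {\it long} otherwise. For an island, $J^+$ and $J^-$ denote the sums of $|J|$ over the short positive and the short negative bonds that leave it.

Let $h_i'$ be the part of $h_i$ due to short bonds. By Eq.~(\ref{tails}), $|h_i-h_i'|\le Ae^{-r_0/2}$. We call an impurity {\it weak} if $h_i'<A/r_0$. One strong bond outweighs all the negative bonds of an impurity, so a weak impurity is an island by itself.

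A lattice site $z$ is {\it regular} if the following four conditions hold.
\begin{itemize}
\item[(a)] Any two attached impurities within $20r_0$ of $z$ are joined by a path of strong bonds that stays within $Cr_0$ of $z$.
\item[(b)] At most one island comes within $20r_0$ of $z$, and there is an attached impurity within $2r_0$ of $z$.
\item[(c)] If that island contains two or more impurities, then $J^+-J^-\ge A/r_0$.
\item[(d)] If it is a weak impurity $i$, then $h_i'>-A\sqrt{r_0}$ and $J^-\ge Ar_0$.
\end{itemize}
We claim that
\begin{equation}
{\rm Prob}(z\hbox{ is not regular})\le e^{-I-c\sqrt{r_0}},
\label{irr}
\end{equation}
which is smaller than $p$ by more than any power of $r_0$. We examine the conditions in turn, using the fact that $n$ given sites are empty with probability $e^{-wn}$.

For (a), consider a cluster whose diameter $\Delta\le2000\ell$ is attained by the pair $i,j$. The cluster lies in the intersection of the two balls of radius $\Delta$ centered at $i$ and $j$. Outside this intersection, the two balls of radius $\ell$ with the same centers are empty. The empty volume is
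\[
\frac{4\pi}3\ell^3+\pi\Delta\Big(\ell^2-\frac{\Delta^2}2\Big)\quad(\Delta\le\ell),\qquad\qquad
\frac{4\pi}3\ell^3+\frac{\pi\ell^4}{2\Delta}\quad(\Delta\ge\ell).
\]
For $\Delta_0\le\Delta\le2000\ell$, this exceeds $\frac{4\pi}3r_0^3$ by at least $[20\pi-o(1)]\,r_0^2\ln r_0$. The error in counting sites is $O(r_0^2)$, and there are at most $Cr_0^6$ pairs near $z$. Such a cluster therefore occurs near $z$ with probability at most $e^{-I-r_0^2}$.

To connect the larger clusters, divide a cube of side $3000\ell$ centered at $z$ into cells of side $\ell/10$. Since $5>4\pi/3$, the probability that $5000$ or more cells are empty is also at most $e^{-I-r_0^2}$. Otherwise, in each of the three directions, fewer than $5000$ layers of cells contain an empty cell. Call the other layers full. Impurities in adjacent cells are strongly bonded and perpendicular layers intersect, so all the full layers are connected within the cube. From an impurity in a cluster of diameter above $2000\ell$, follow a strong path until it reaches distance $1000\ell$. It crosses more than $5000$ parallel layers, one of which is full. Some impurity of the path lies within $\ell/2$ of that layer and is strongly bonded to it. This gives (a).

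For (b), impurities in two different islands are more than $\ell$ apart. The balls of radius $\ell$ around them have a union of volume at least $\frac{27}{16}\cdot\frac{4\pi}3\ell^3$, which is empty apart from two balls of radius $\Delta_0$. If there is at most one island, but no attached impurity within $2r_0$, then a ball of radius $2r_0$ is empty apart from one such small ball. Both events have probability at most $e^{-3I/2}$.

For (c), fix a set ${\cal K}$ of $q\ge2$ sites, of diameter less than $\Delta_0$. Then $q\le C\Delta_0^3$, and there are at most $Cr_0^3\,2^{C\Delta_0^3}$ such sets near $z$. For $y\notin{\cal K}$, let $U_y$ be the mean of $tJ(|y-i|)$ over $i\in{\cal K}$. If ${\cal K}$ violates (c), then $\sum_yn_yU_y\le1$. By the exponential Markov inequality, this has probability at most $\exp[1-\sum_y\psi(U_y)]$.

Choose two sites $i_1,i_2\in{\cal K}$, and write $v_1=tJ(|y-i_1|)$ and $v_2=tJ(|y-i_2|)$. Replacing these two terms by their midpoint and then using concavity gives
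\begin{equation}
\sum_{y\notin{\cal K}}\psi(U_y)\ge I-qw+\frac2q\sum_{y\notin{\cal K}}\Big[\psi\Big(\frac{v_1+v_2}2\Big)-\frac{\psi(v_1)+\psi(v_2)}2\Big].
\end{equation}
Every bracket is non-negative, and increases with $v_2$ when $v_2\ge v_1$. Consider the sites with $r_0-4a\le|y-i_1|\le r_0$ whose direction from $i_1$ is within $\pi/3$ of the direction of $i_2$. There are at least $cr_0^2$ of them, and each is closer to $i_2$ than to $i_1$ by at least $a/5$. By Eq.~(\ref{node}), they have $0\le v_1\le C$ and $v_2\ge v_1+c$, so each bracket is at least $c$. The probability that (c) fails is thus at most $\exp(-I-cr_0^2/\Delta_0^3+C\Delta_0^3)\le e^{-I-r_0}$.

For (d), Eq.~(\ref{tilt}) bounds the probability of $h_i'\le-A\sqrt{r_0}$ by $e^{-I-c\sqrt{r_0}}$. It also bounds the probability that $i$ is weak and $J^-<Ar_0$ by $e^{1-I}$ times the tilted probability of $J^-<Ar_0$. There are at least $cr_0^2$ sites with $-2<s<-1$, each with $J\le-cA$ and $x_y\ge x$. That tilted probability is therefore at most $e^{-cr_0^2}$. Summing over the $Cr_0^3$ positions of $i$ completes the proof of Eq.~(\ref{irr}).

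We can now cancel the antiferromagnetic bonds against the ferromagnetic ones. We shall show that, for every configuration,
\begin{equation}
H\ge-\sum_{i\ {\rm weak}}\sum_k\omega_{ik}Q_{ik}-{\cal E},
\label{main}
\end{equation}
where the weights $\omega_{ik}\ge0$ obey
\begin{equation}
\sum_k\omega_{ik}\le(-h_i')_++A/r_0,\qquad\qquad \sum_i\omega_{ik}\le CA/\sqrt{r_0}.
\label{omega}
\end{equation}
The number ${\cal E}\ge0$ vanishes when all sites are regular, and $\overline{\cal E}=o(NAp)$ as $\gamma\to0$, uniformly in $L$.

First, we discard each negative bond $(i,k)$ that has an irregular site within $r_{ik}+10r_0$ of either end, and add $(2S^2+S)|J_{ik}|$ to ${\cal E}$. Equations (\ref{tails}) and (\ref{irr}) give $\overline{\cal E}\le CNAr_0^5e^{-I-c\sqrt{r_0}}$, as required. Conditions (a)--(d) hold around all the remaining negative bonds.

Second, we treat the remaining short negative bonds $(i,k)$ with $i$ in an island. By (b), all short bonds leaving this island end on attached impurities. Put $\delta=r_0^{-4}$ and $f=\min\{1,J^+/[(1+\delta)J^-]\}$. We apply Eq.~(\ref{swap}) to a fraction $f$ of each such bond, averaging over the short positive bonds $(i',j)$ that leave the island, with weights $J_{i'j}/J^+$. This uses at most a fraction $(1+\delta)fJ^-/J^+\le1$ of each positive bond. Note that $J^-\le CA\Delta_0^3r_0^2$, so $\delta J^-\le A/(2r_0)$.

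If $J^+-J^-\ge A/r_0$, then $f=1$ and a total positive coupling of at least $A/(2r_0)$ is unused. It is shared among at most $C\Delta_0^3r_0^3$ bonds. The island thus keeps a spare bond, of strength at least $Ar_0^{-5}$, to an attached impurity.

Otherwise, by (c), the island is a weak impurity $i$, and we set $\omega_{ik}=(1-f)|J_{ik}|$. These weights add up to at most $(1-f)J^-\le(-h_i')_++\delta J^-$. By (d), $1-f\le C/\sqrt{r_0}$, so each weight is at most $CA/\sqrt{r_0}$. By (b), a given $k$ receives such a weight from only one $i$. We also include in $\omega$ the long negative bonds of weak impurities, which add at most $Ae^{-r_0/2}$ to either sum. This establishes Eq.~(\ref{omega}).

Third, we treat the short negative bonds between attached impurities, together with the terms $Q_{jk}$ and $Q_{ii'}$ produced by Eq.~(\ref{swap}). Each of these pairs is less than $5r_0$ apart and has a coefficient of at most $CAr_0^7$. The pairs $(i,i')$ are themselves strong bonds. By (a), the others are joined by strong paths of extent at most $Cr_0$, which have at most $Cr_0^3$ steps once loops are removed. A given bond lies on at most $Cr_0^6$ of these paths. By Eq.~(\ref{path}), all these terms are cancelled by taking at most $CAr_0^{16}$ from each strong bond. This is less than half its strength.

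Fourth, we treat the long negative bonds between impurities that are not weak. Each end is attached, or reaches an attached impurity through its island and the spare bond. We apply (a) and (b) at sites spaced by about $r_0$ along the bond. For a bond of length $r$, this gives a path of strong or spare bonds, of extent at most $Cr$ and with at most $Cr^3$ steps. The total amount taken from any one bond is at most $C\sum_{|y|>2r_0}|y|^6|J(|y|)|\le CAe^{-r_0/2}$, which is less than $Ar_0^{-5}$. Dropping the unused positive terms proves Eq.~(\ref{main}).

We now prove (B). It is enough to consider sequences $L\to\infty$ of the following three kinds, since every sequence has a subsequence of one of them.

Suppose first that $r_0\to\infty$ with $r_0\le\ln N$. Let $W_\pm$ count the impurities with $h_i'<\pm A/r_0$. By Eq.~(\ref{edge}), $\overline{W_\pm}=Np[1+o(1)]$. The event counted at a site is independent of those at sites more than $4r_0$ away. For such a sum, the Chen--Stein theorem \cite{AGG} states that
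\[
\big|{\rm Prob}(W=0)-e^{-\overline W}\big|\le(b_1+b_2)/\overline W .
\]
Here $b_1$ is the sum of the products of the two probabilities over ordered pairs of sites within $4r_0$, and $b_2$ is the sum of the joint probabilities over the distinct pairs among them. We have $b_1\le CNr_0^3p^2$. Two weak impurities within $4r_0$ violate (b), so $b_2\le CNr_0^3e^{-I-c\sqrt{r_0}}$. Both are $o(Np)$, and hence
\begin{equation}
{\rm Prob}(W_\pm=0)=e^{-Np}+o(1).
\end{equation}
Criterion (iii) requires $W_-=0$, which gives the upper bound in Eq.~(\ref{B}). For the lower bound we may assume that $Np$ stays bounded. By Eq.~(\ref{irr}), all sites are then regular with probability tending to one. If in addition $W_+=0$, there is no weak impurity, and Eq.~(\ref{main}) reads $H\ge0$. This is criterion (i).

Suppose next that $r_0>\ln N$, so that $Np\to0$. Divide the sample into cubes of side between $\frac1{20}\ln N$ and $\frac1{10}\ln N$. With probability tending to one, none is empty. The ends of any negative bond of length $r$ are then joined by a strong path of extent at most $Cr$. By Eqs.~(\ref{path}) and (\ref{tails}), all negative bonds are cancelled by taking at most $CAr_0^8$ from each strong bond. Again $H\ge0$.

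Suppose finally that $\gamma$ tends to a positive limit. By the lattice count above, there is a lattice vector $y$ with $J(|y|)<0$ at this limit. Two impurities separated by $y$, with no others within a large fixed distance, have negative local fields. This pattern has a fixed positive probability and can occur independently at $cN$ places. Thus (iii) holds with probability at most $e^{-cN}$, while $p\ge c$. This completes the proof of (B).

The stability limit follows from (A) and (B). We restore $R_0$, and define $r_N$ by $\frac{4\pi}3\rho w\,r_N^3=\ln N$. Equation (\ref{A}) gives $-\ln p=\frac{4\pi}3\rho w\,[r_0-\alpha R_0+o(1)]^3$. For any $\epsilon>0$, the probability of a saturated ground state therefore tends to one if $r_0\ge r_N+(\alpha+\epsilon)R_0$, and to zero if $r_0\le r_N+(\alpha-\epsilon)R_0$. In terms of the carrier density,
\begin{equation}
\gamma_c=\frac{z_1^3}{18\pi}\,\frac{|\ln(1-x)|}{x\,\ln N}\,
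\Big[1-3\alpha\frac{R_0}{r_N}+o\Big(\frac{R_0}{r_N}\Big)\Big].
\label{gc}
\end{equation}
Stronger damping widens the stable region, as was observed in Ref.~\cite{source}, but it acts only on the correction term. No finite damping prevents the region from closing.

We come to the second part, the infinite system, and prove (C). Put $\nu_i=S-S_i^z$, and let $E(B)$ be the ground-state energy of $H+B\sum_i\nu_i$. For any $\eta>0$,
\begin{equation}
Q_{ik}\le S(1+\eta)\,\nu_i+S(1+\eta^{-1})\,\nu_k .
\label{field}
\end{equation}
Indeed, $S^2-S_i^zS_k^z\le S(\nu_i+\nu_k)$, and the transverse part of $Q_{ik}$ is at most $\frac12(\eta S_i^-S_i^++\eta^{-1}S_k^-S_k^+)$, where $S^-S^+=\nu(2S+1-\nu)\le2S\nu$. For classical spins Eq.~(\ref{field}) follows from the triangle inequality.

We insert Eq.~(\ref{field}) in Eq.~(\ref{main}), with $\eta=r_0^{-1/4}$ and $B=bS/t$. By Eq.~(\ref{omega}), the terms in $\nu_k$ reduce the field by at most $CAr_0^{-1/4}=o(B)$. Since $0\le\nu_i\le2S$, we obtain
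\[
E(B)\ge-2S\sum_i\Big(-S(1+\eta)h_i'-B[1-o(1)]\Big)_+-{\cal E}.
\]
For an upper bound, we reverse all the spins in the set $F$ of impurities with $th_i'<-b$. This state has energy
\[
\sum_{i\in F}(2S^2h_i+2SB)-4S^2\sum_{i<j\in F}J_{ij}.
\]
Only negative bonds raise the last term. The short ones violate (b), and the long ones contribute at most $CAe^{-r_0/2}|F|$. Their total average is $o(NAp)$. We now average both bounds with Eq.~(\ref{edge}). They agree, and uniformly in $L\ge Cr_0$
\begin{equation}
\overline{E(bS/t)}=-\frac{2S^2}{t}\,Np\,e^{-b}\,[1+o(1)].
\end{equation}

Any ground state in the field $B$ satisfies $E(B')\le E(B)+(B'-B)\langle\sum_i\nu_i\rangle$. We take $B'=(b\pm\epsilon)S/t$, and let successively $L\to\infty$, $\gamma\to0$ and $\epsilon\to0$. This gives Eq.~(\ref{C}). For arbitrary $B>0$ we have $E(B)\le0$, and so $B\langle\sum_i\nu_i\rangle\le-\langle H\rangle$. By Eqs.~(\ref{main}), (\ref{omega}) and (\ref{edge}), the average of the right-hand side is at most $CNp/t$. This completes the proof of (C).

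Let us compare with the numerical work. Statement (B) justifies the local-field diagnosis of Ref.~\cite{Richard}, and makes the void argument of Ref.~\cite{Priour} quantitative. With probability tending to one, there is no collective or multi-magnon instability as long as all local fields are non-negative. The logarithm in Eq.~(\ref{gc}) also shows how a dependence on size can go unnoticed. Reference~\cite{Richard} used $x=0.05$ and $R_0=2a$, with $744$ and $1987$ impurities, and found that ferromagnetism disappears near $\gamma=0.25$. The leading term of Eq.~(\ref{gc}) gives $0.25$ and $0.22$ for these two sizes. However, $R_0/r_N$ is close to one there, so the correction is not small and this agreement is not a quantitative test.

The same voids constrain the SC-LRPA at finite temperature. Its effective Hamiltonian is $\delta_{ij}\sum_l\lambda_lJ_{il}-\lambda_iJ_{ij}$, where $\lambda_i>0$ are the reduced local magnetizations \cite{source}. This matrix is similar to a symmetric one with the same diagonal. Take $\gamma$ small but above $(1+\epsilon)\kappa/\ln N$. A ball of radius $r_0$ is empty with probability $e^{-[1+o(1)]\kappa/\gamma}$, so with probability tending to one some impurity has no neighbor within $r_0$, and has a neighbor $l$ at a distance between $r_0+R_0$ and $r_0+2R_0$. Its positive couplings begin only at the second node, $1.719\,r_0$. The matrix therefore has a negative eigenvalue unless $\lambda_l\le e^{-r_0/2R_0}\max_j\lambda_j$.

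The loss of saturation should be distinguished from the loss of all ferromagnetic order. Our results do not locate the boundary of the unsaturated phase discussed in Refs.~\cite{canted,Priour}, they do not give its Curie temperature, and they do not cover $R_0=\infty$. Statement (C) does limit the Imry--Ma break-up suggested in Ref.~\cite{Richard}. If it occurs at small $\gamma$ and $T=0$, any field much larger than $p/t$ restores nearly the full moment, and $p/t=J_0\,e^{-[1+o(1)]\kappa/\gamma}$.

In conclusion, the narrow region of stability found numerically for damped RKKY couplings is, for the saturated ferromagnet, a finite-size effect with an exact asymptotic law. The probability of stability is $e^{-Np}+o(1)$ for classical spins and for every quantum spin, and the region closes as $1/\ln N$ with a coefficient that depends only on the impurity concentration. In the infinite system at low carrier density, the missing moment in a weak field is, to leading order, that of the isolated spins whose negative exchange field exceeds the applied one. Non-negative couplings, by contrast, give a saturated ground state at every size. This sharpens the distinction drawn in Ref.~\cite{source} between RKKY exchange and the essentially ferromagnetic couplings calculated for $Zn_{1-x}Cr_xTe$.

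\end{document}
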